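# Prophet Inequalities Do Not Imply Secretary Algorithms: A Separation and a Tight Sample Trade-off

Claude

*Autonomous unpublished manuscript*

## Abstract

We ask how much it helps to know the value distributions in online selection under a given downward-closed constraint. We construct a constraint on $n$ elements that has a $(2+o(1))$-competitive prophet inequality in every arrival order, while every secretary algorithm and every single-sample algorithm has ratio $\Omega(\log n/\log\log n)$. The matroid secretary theorem is therefore not an instance of a general implication from prophet inequalities to secretary algorithms.

Conversely, for every downward-closed constraint with a $c$-selectable online contention resolution scheme, $O(\varepsilon^{-2}\log(n/\varepsilon))$ samples suffice to obtain a $c-\varepsilon$ fraction of the prophet's value. For constant $c<1/2$ we determine the whole trade-off. The worst ratio with $m$ samples is $\Theta(1+\ell/\log(2+\ell))$, where $\ell=(\log n)/m$, and the worst secretary ratio is $\Theta(\log n/\log\log n)$.

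## 1. Introduction

Elements with nonnegative values arrive one at a time, and an algorithm irrevocably selects a set from a known downward-closed family $\mathcal F$. In the *prophet* problem the values are independent with known distributions. In the *sample* problem the distributions are seen only through samples. In the *secretary* problem nothing is known about the values, but the order is uniformly random.

### Previous results

The worst case over all $\mathcal F$ is understood. Following [BIK07, Rub16], Rubinstein and Singla [RS26] gave an $O(\log n)$-competitive secretary algorithm. Zhang [Zha26] proved a matching lower bound that holds even with known distributions, and showed that the adversarial-order prophet ratio is $\Theta(\log^2 n/\log\log n)$. So in random order, distributional information does not improve the worst case over $\mathcal F$.

This leaves open what the information is worth for a *given* constraint. Recent results suggest that it might never be worth more than a constant factor.

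- Matroids have prophet ratio $2$ [KW12]. They are now known to have constant secretary ratio [Sin26], in fact $e$, and single-sample ratio $2$ [ABHM26, ABH+26].
- One sample gives a constant ratio for online allocation with subadditive valuations [CD26].
- Order-oblivious secretary algorithms yield single-sample algorithms [AKW14]. For matroids, single-sample algorithms yield secretary algorithms [ABHM26].

The missing implication runs from known to unknown distributions: *does a constant prophet inequality for $\mathcal F$ imply a constant secretary or single-sample algorithm for $\mathcal F$? If not, how many samples replace the prior?*

To our knowledge, no superconstant separation was known. On the positive side, generic learning bounds for product distributions use at least linearly many samples [GHTZ21]. Polylogarithmic bounds for online contention resolution were obtained for matroids, with selectability $1/4-\varepsilon$ [FLT+24, FSZ26]. See also [DLN26] on contention resolution from samples.

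### New results

We write $c$-OCRS for a $c$-selectable online contention resolution scheme (Section 2). Such a scheme gives a $1/c$-competitive prophet inequality [FSZ16]. Its existence is equivalent to a prophet inequality against the ex-ante relaxation [LS18].

**Theorem 1 (separation).** For all integers $L\ge4$ and $m\ge0$ there is a downward-closed $\mathcal F$ on $n$ elements, with $\log n=O((m+1)L\log L)$, such that:

1. $\mathcal F$ has a $(\frac12-O(L^{-1/3}))$-OCRS that works in every arrival order without knowing the order.
2. Every $m$-sample algorithm has ratio at least $L/36$. This holds in some fixed order, and also in uniformly random order even if the order is announced in advance.

Taking $m=0$ gives prophet ratio $2+o(1)$ and secretary ratio $\Omega(\log n/\log\log n)$. By [RS26], no constraint can have a gap larger than $O(\log n)$.

Put $\Psi(\ell)=1+\ell/\log(2+\ell)$.

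**Theorem 2 (converse).** Let $\mathcal F$ be any downward-closed family on $n$ elements with a $c$-OCRS, either for a known fixed order or for random order. In the same order model:

- (a) For every $\varepsilon\in(0,1)$, some algorithm with $O(\varepsilon^{-2}\log(n/\varepsilon))$ samples obtains a $c-\varepsilon$ fraction of the prophet's expected value.
- (b) For every $m\ge1$, some $m$-sample algorithm has ratio $O(c^{-3}\Psi((\log n)/m))$.
- (c) In the random-order case, some secretary algorithm has ratio $O(c^{-3}\Psi(\log n))$.

**Corollary 3 (tight trade-off).** Fix $c\in(0,1/2)$ and either order model. Among constraints with at most $n$ elements and a $c$-OCRS, the worst optimal ratio with $m\ge1$ samples is $\Theta(\Psi((\log n)/m))$. In particular, $\Theta(\log n)$ samples are necessary and sufficient for a constant ratio. In the random-order model, the worst secretary ratio is $\Theta(\log n/\log\log n)$.

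Part (a) preserves the constant and allows unbounded values. For example, with $O_\varepsilon(\log n)$ samples it gives:

- the fraction $\frac1{k+1}-\varepsilon$ in fixed order, and $\frac{1-e^{-k}}k-\varepsilon$ in random order, for $k$-matchoids, including intersections of $k$ matroids, using the schemes of [MNV26];
- the fraction $\frac1{3+e^{-2}}-\varepsilon$ for knapsack constraints in fixed order, using [JMZ22].

As in [Zha26], computation is unrestricted.

### Ideas and credit

The separation starts from antichains in a tree. These are hard to select online because small early choices block large later ones, as in [GHK+14, RS26]. We attach algebraic tags to the elements and declare a set feasible also when few of its tags are consistent with each other.

The tags form a nonlocal correlation in the sense of Popescu and Rohrlich [PR94], compressed in the manner of Blom's key distribution scheme [Blo84]. Under a *known* product distribution, an element's position in the tree is predictable or its tag is rarely consistent with others. Both cases are easy. Under an *unknown* product distribution, all tags can be consistent while the positions stay unpredictable. The analysis uses a point–line incidence bound, as in [BS15], and a counting argument adapted from Zhang's harvesting game [Zha26].

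The converse uses minimax and an entropy argument in the style of the pinning lemma [Mon08, RT12]. To obtain the exact trade-off, we hide the real input among independent draws from the posterior and let the OCRS serve them all symmetrically.

## 2. Definitions

Throughout, $n\ge2$, all singletons are feasible, and logarithms are natural. For a product distribution $D$ on nonnegative vectors with finite means, put
$$\mathrm{OPT}(X)=\max_{S\in\mathcal F}\sum_{i\in S}X_i,\qquad \mathrm{opt}(D)=\mathbb E_{X\sim D}\,\mathrm{OPT}(X).$$

An *$m$-sample algorithm* knows $\mathcal F$ and receives $m$ independent draws from $D$. It then sees a fresh draw online. It has ratio $R$ if its expected value is at least $\mathrm{opt}(D)/R$ for every $D$. A *secretary algorithm* has ratio $R$ if, with no samples and in uniformly random order, it has this guarantee for every deterministic value vector. It is then also a $0$-sample algorithm with ratio $R$ in random order.

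An arriving element is *addable* if adding it to the selected set preserves feasibility.

Let $P(\mathcal F)$ be the convex hull of the indicator vectors of feasible sets. A *$c$-OCRS* gives, for each $x\in P(\mathcal F)$, a randomized online rule of the following kind. Each element $i$ is *active* independently with probability $x_i$. When $i$ arrives, and before learning whether it is active, the rule decides whether to *offer* it. Only addable elements may be offered, and an element is selected exactly when it is offered and active. Every element must be offered with probability at least $c$.

The usual definition asks this only when $x_i>0$. The two agree by compactness, since there are finitely many deterministic rules and positive vectors are dense in $P(\mathcal F)$.

A $c$-OCRS passes to restrictions of $\mathcal F$: give the missing elements probability zero and, in random order, insert them at random positions.

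## 3. Proof of Theorem 1

### 3.1 The constraint

Choose a prime $q\in[L^{14},2L^{14}]$ and set
$$k=m+1,\qquad p=\frac1{kL},\qquad K=kL^2,\qquad d=2kL,\qquad \Delta=Kq.$$

Take the complete $\Delta$-ary tree of depth $L$. Its internal nodes, at depths $0,\dots,L-1$, are called *blocks*. The children of a block $v$ are written $v[i,a]$, where $i\in[K]$ and $a\in\mathbb F_q$. Subtrees include their roots.

A *type* is a tuple $(v,i,a,b)$ consisting of a block $v$, a *slot* $i\in[K]$, a *message* $a\in\mathbb F_q$ and a *tag* $b\in\mathbb F_q^d$. Let $C$ be the number of types. The ground set has $C$ copies $(v,i,a,b,r)$ of each type, where $r\in[C]$. The *node* of such an element is $v[i,a]$. Since $n=C^2$ and $C\le\Delta^{L+1}q^d$, we have $\log n=O(kL\log L)$.

Let $J\subseteq[K]$ contain each slot independently with probability $1-(1-p/C)^{kC}\le1/L$. Fix vectors $u_1,\dots,u_K\in\mathbb F_q^d$ such that
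$$\frac1K\sum_i\Pr\big[u_i\in\operatorname{span}\{u_j:j\in J\setminus\{i\}\}\big]\le\frac2L.\tag{1}$$
Independent uniform vectors satisfy (1) in expectation, so such a choice exists. Indeed, $|J|$ has mean and variance at most $kL$, so $\Pr[|J|\ge d]\le1/L$. When $|J|<d$, a uniform $u_i$ lies in the span with probability at most $1/q$.

Two elements of types $(v,i,a,b)$ and $(v,i',a',b')$ in the same block are *linked* if
$$i\ne i'\quad\text{and}\quad\langle b,u_{i'}\rangle+\langle b',u_i\rangle=aa'.$$

A set $S$ is feasible if it has at most $2L$ elements in each block and satisfies **at least one** of the following conditions.

- **(A)** No element of $S$ has its block in the subtree rooted at the node of another element of $S$.
- **(B)** For every $h$, at most $1+\Delta^h/L$ blocks of depth $h$ contain a linked pair from $S$.

This family is downward-closed and contains all singletons.

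### 3.2 The contention resolution scheme

**Lemma 4.** Let $\mu,\nu$ be measures on $\mathbb F_q^2$ of total mass at most $1$. Suppose each gives mass at most $\eta$ to every set $\{a\}\times\mathbb F_q$. Then
$$(\mu\times\nu)\{((a,\beta),(a',\beta')):\beta+\beta'=aa'\}\le\sqrt{2\eta}.$$

*Proof.* By Cauchy–Schwarz, the square of the left side is at most the $\mu\times\mu\times\nu$ mass of triples satisfying $\beta_1+\beta'=a_1a'$ and $\beta_2+\beta'=a_2a'$. Triples with $a_1=a_2$ have mass at most $\eta$. If $a_1\ne a_2$, the first two points determine $a'$, so these triples also have mass at most $\eta$. ∎

Fix $x\in P(\mathcal F)$ and put $\eta=L^{-10}$. Let $x(v,i)$ be the total mass of the elements with block $v$ and slot $i$, and let $x(v,i,a)$ be the part with message $a$. Each block has mass at most $2L$. We use the following terms.

- A node $v[i,a]$ is *heavy* if $x(v,i,a)>\eta\,x(v,i)$.
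- An element is *light* if its node is not heavy.
- A block is *shadowed* if it lies in the subtree of a heavy node.
- An element is *top* if its node is heavy and its block is not shadowed.
- A block is *bad* if it is shadowed or contains a linked pair of active light elements.

Every set of top elements satisfies (A). A set of active non-top elements can have linked pairs only in bad blocks.

At most a $1/(\eta q)$ fraction of the children of any block are heavy. So at each depth, at most an $L/(\eta q)\le L^{-3}$ fraction of the blocks are shadowed.

Now fix a block $v$ and two distinct slots $i,i'$ of positive mass. Map each light element of slot $i$ to $(a,\langle b,u_{i'}\rangle)$, and let $\mu$ be the image of the measure $x/x(v,i)$ on these elements. Define $\nu$ symmetrically. By Lemma 4, the expected number of linked pairs of active light elements in these two slots is at most $x(v,i)x(v,i')\sqrt{2\eta}$. The sum over pairs of slots is at most $2L^2\sqrt{2\eta}\le3L^{-3}$.

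Thus the expected fraction of bad blocks at each depth is at most $4L^{-3}$. Let $\mathcal E$ be the event that this fraction is at most $1/L$ at every depth. Markov's inequality and a union bound give $\Pr[\mathcal E]\ge1-4/L$. On $\mathcal E$, any set of active non-top elements, together with any one further element, satisfies (B).

The scheme tosses a fair coin to choose a class, top or non-top. It *retains* each element independently with probability $1-\gamma$, where $\gamma=L^{-1/3}$. It offers every addable retained element of the chosen class.

The number of active retained elements in a block has mean at most $(1-\gamma)2L$ and variance at most $2L$. By Chebyshev's inequality, it reaches $2L$ with probability at most $1/(2\gamma^2L)=\gamma/2$. If it stays below $2L$ and $\mathcal E$ holds, then every retained element of the chosen class in that block is offered, whatever the order. So each element is offered with probability at least
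$$\tfrac12\left(1-\tfrac32L^{-1/3}-4/L\right).$$
This proves part 1.

### 3.3 The hard distributions

A *secret* is a uniformly random pair $(z,B)\in\mathbb F_q^d\times\mathbb F_q^{d\times d}$ subject to $B+B^{\mathsf T}=zz^{\mathsf T}$. It gives slot $i$ the *label*
$$(a_i,b_i)=(\langle z,u_i\rangle,\;Bu_i).$$

**Lemma 5.** For all $i,j$ we have $\langle b_i,u_j\rangle+\langle b_j,u_i\rangle=a_ia_j$. If $u_i\notin\operatorname{span}\{u_j:j\in J'\}$ for a set $J'\subseteq[K]$, then $a_i$ is uniform and independent of the labels of the slots in $J'$.

*Proof.* The first expression equals $u_j^{\mathsf T}(B+B^{\mathsf T})u_i=a_ia_j$. For the second claim, choose $y$ with $\langle y,u_i\rangle=1$ and $\langle y,u_j\rangle=0$ for all $j\in J'$. For each $\lambda\in\mathbb F_q$, the map
$$(z,B)\mapsto\left(z+\lambda y,\;B+\lambda zy^{\mathsf T}+\tfrac{\lambda^2}2yy^{\mathsf T}\right)$$
is injective and preserves the equation $B+B^{\mathsf T}=zz^{\mathsf T}$. It therefore permutes the possible secrets. It fixes the labels in $J'$ and adds $\lambda$ to $a_i$. ∎

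Give each block an independent secret, and let $\theta$ denote all the secrets. For a block $v$ of depth $h$, put $w_v=\Delta^{-h}/L$. Note that $\sum_vw_v=1$.

The product distribution $D_\theta$ is as follows. If $(a,b)$ is the label of slot $i$ in block $v$, then the element $(v,i,a,b,r)$ has value $w_v$ with probability $p/C$ and value $0$ otherwise. Every other element has value $0$.

We generate the real input ($s=0$) and the samples ($s=1,\dots,m$) from independent Bernoulli$(p/C)$ coins $\xi^s_{v,i,r}$, which are independent of $\theta$. Call an element *positive* if its real value is nonzero. Each block has $Kp=L$ positive elements in expectation, so the expected total value is $L$. By Lemma 5, positive elements in different slots of one block are always linked.

**Lemma 6.** $\mathbb E_\theta\,\mathrm{opt}(D_\theta)\ge L/2$.

*Proof.* Call a block *covered* if it lies in the subtree of the node of a positive element. Take all positive elements of every uncovered block that has at most $2L$ of them. This set satisfies (A) and is feasible.

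At any depth, the expected fraction of covered blocks is at most $\sum_{h<L}\Delta^h\cdot L\cdot\Delta^{-h-1}=L^2/\Delta\le1/q$. Whether $v$ is covered is independent of the coins of $v$. Given that one real coin of $v$ equals $1$, Chebyshev's inequality shows that $2L$ or more others do so with probability at most $1/L$. The expected value of the set is therefore at least $L(1-1/q)(1-1/L)\ge L/2$. ∎

### 3.4 Online algorithms obtain only a constant

Call an order *balanced* if it can be cut into $L$ consecutive *phases*, each containing at most $2C/L$ copies of each type.

A uniform order can be generated by assigning the elements independent uniform phases and shuffling each phase. By a Chernoff bound and a union bound, it is unbalanced with probability at most $CLe^{-C/(3L)}$. This is at most $1/L$ because $C\ge L^{14}$.

**Lemma 7.** In any fixed balanced order, every $m$-sample algorithm has expected value at most $17$, averaged over $\theta$.

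*Proof.* We may assume that the algorithm is deterministic. Let $S$ be the set of positive elements it accepts. This set is feasible.

**Step 1: fresh elements.** Let $J_v$ be the set of slots of $v$ in which some coin, real or sampled, equals $1$. A positive element in slot $i$ of $v$ is *fresh* if no other coin of that slot equals $1$ and
$$u_i\notin\operatorname{span}\{u_j:j\in J_v\setminus\{i\}\}.\tag{2}$$
Let $W_{\rm stale}$ be the total value of the positive elements that are not fresh. The set $J_v$ has the law of $J$ in (1), so
$$\mathbb E\,W_{\rm stale}\le L\,(kp+2/L)=3.$$

**Step 2: if $S$ satisfies (B).** The blocks containing a linked pair contribute at most
$$\sum_{h<L}\left(1+\frac{\Delta^h}L\right)\cdot2L\cdot\frac{\Delta^{-h}}L\le5.$$
In each other block, $S$ uses at most one slot and so has at most one fresh element. Hence the value of $S$ is at most $6+W_{\rm stale}$.

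**Step 3: if $S$ satisfies (A).** At any moment, call a block *opened* if a positive element of it has been accepted. Call a non-root node $y$ *live* if its parent is opened and no block in the subtree of $y$ is opened. Let $W_{\rm live}$ be the total value of the fresh elements whose nodes are live just before they arrive.

Under (A), every element of $S$ except the first in its block arrives at a live node. So the value of $S$ is at most $1+W_{\rm stale}+W_{\rm live}$.

In both cases the value is at most $6+W_{\rm stale}+W_{\rm live}$. It remains to show that $\mathbb E\,W_{\rm live}\le8$.

**Step 4: few nodes are live.** Let $I(y,\phi)$ indicate that $y$ is live just before some arrival in phase $\phi$. We claim that in every run
$$\sum_{y,\phi}\Delta^{-\operatorname{depth}(y)}I(y,\phi)\le2L.\tag{3}$$

Fix a root-to-leaf path. At any moment, the only node of the path that can be live is the one just below the deepest opened block of the path. Its depth never decreases. The pairs (depth, phase) counted along the path therefore form a chain in $[L]\times[L]$, so there are at most $2L$ of them. Averaging over a uniformly random leaf gives (3).

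**Step 5: fresh elements land at random nodes.** Fix a block $v$ of depth $h$ and a slot $i$. The *ghost run* is the run of the algorithm with all coins of this slot set to $0$. Let $\tilde I$ denote its liveness indicators, and let $U$ be the event (2).

If an element of this slot is fresh, the real and ghost runs agree until it arrives. So the slot contributes to $W_{\rm live}$ at most
$$w_v\sum_{r\in[C]}\xi^0_{v,i,r}\,\mathbf 1_U\,\tilde I(v[i,a_i],\phi_r),$$
where $(a_i,b_i)$ is the slot's label and $\phi_r$ is the phase of $(v,i,a_i,b_i,r)$. Each coin is independent of the other factors in its term. Since the order is balanced, the expectation is at most
$$w_v\frac{2p}L\sum_\phi\mathbb E\big[\mathbf 1_U\,\tilde I(v[i,a_i],\phi)\big].$$

Condition on all coins outside this slot, the secrets of all other blocks, and the labels of the slots in $J_v\setminus\{i\}$. This determines $U$ and the ghost run. On $U$, Lemma 5 shows that $a_i$ is still uniform. So the expectation is at most
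$$w_v\frac{2p}{Lq}\sum_{a,\phi}\mathbb E\,\tilde I(v[i,a],\phi).$$

With probability at least $1-kp\ge1/2$, independently of the ghost run, all coins of the slot are $0$. The two runs then coincide. Hence $\mathbb E\,\tilde I(y,\phi)\le2\,\mathbb E\,I(y,\phi)$ for every fixed $y$ and $\phi$.

Finally, $w_vp/q=\Delta^{-h-1}$. Summing over $v$ and $i$ and applying (3) gives
$$\mathbb E\,W_{\rm live}\le\frac4L\,\mathbb E\sum_{y,\phi}\Delta^{-\operatorname{depth}(y)}I(y,\phi)\le8.\qquad∎$$

The order is independent of the values, so in random order the unbalanced orders add at most $(1/L)\cdot L=1$. Every algorithm therefore obtains at most $18$ on average over $\theta$. By Lemma 6, its ratio on some $D_\theta$ is at least $L/36$. The same bound holds in any fixed balanced order. This proves Theorem 1. ∎

## 4. Proof of Theorem 2

The notation of Section 3 is no longer in use.

### 4.1 An averaging inequality

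Write $\psi(z)=z\log z$, with $\psi(0)=0$.

**Lemma 8.** Let $Z_1,\dots,Z_N$ be independent, bounded and nonnegative, each with mean $\mu$. Let $\bar Z$ be their average, and put $\kappa=\frac1N\sum_j\mathbb E\psi(Z_j)-\psi(\mu)$. Then
$$\mathbb E(\mu-\bar Z)_+\le5\sqrt{\frac{\mu\kappa}{\log(eN)}}.$$

*Proof.* The case $\mu=0$ is trivial, so by scaling assume $\mu=1$. Then $\kappa=\frac1N\sum_j\mathbb E\varphi(Z_j)$, where $\varphi(z)=z\log z-z+1\ge0$. Put $y=\kappa/\log(eN)$. We may assume $y\le1$, since the left side is at most $1$.

Let $\Lambda=e^2\sqrt N$. Write $Z_j-1=U_j+V_j$, where $U_j=(Z_j-1)\mathbf 1\{Z_j\le\Lambda\}$, so that $V_j\ge0$. Let $\bar U$ and $\bar V$ be the averages.

For $z>\Lambda$ we have $\varphi(z)\ge z(\log z-1)\ge\frac z2\log(eN)$. Hence $|\mathbb E\bar U|=\mathbb E\bar V\le2y$.

On $(0,\Lambda]$ we have $\varphi''\ge1/\Lambda$, so $(z-1)^2\le2\Lambda\varphi(z)$ for $z\le\Lambda$. Using $\sqrt N\ge\frac12\log(eN)$, we get $\operatorname{Var}\bar U\le2\Lambda\kappa/N\le4e^2y$. Therefore
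$$\mathbb E(1-\bar Z)_+\le\mathbb E(-\bar U)_+\le\tfrac12\sqrt{\operatorname{Var}\bar U}+|\mathbb E\bar U|\le e\sqrt y+2y\le5\sqrt y.\qquad∎$$

### 4.2 Values on a finite grid

The next proposition includes hidden *bonuses* $g_i$ for keeping elements addable. They will account for rare large values that the samples miss.

**Proposition 9.** Suppose $\mathcal F$ has a $c$-OCRS. Let $Q\ge\max\{n,2\}$ and $m,N,T\ge1$ be integers. Put
$$\Gamma=\{0,\tfrac1Q,\dots,1\},\qquad\rho=\Pr[\mathrm{Bin}(T-1,1/N)<m],\qquad\beta=12\sqrt{\frac{\log Q}{T\log(eN)}}.$$
There is a single $m$-sample algorithm such that, for every product distribution $D$ on $\Gamma^n$ and every $g\in[0,Q]^n$,
$$\mathbb E[\text{value}]+\sum_ig_i\Pr[i\text{ is addable}]\ \ge\ \frac{c\rho-\beta}N\Big(\mathrm{opt}(D)+\sum_ig_i\Big)-\frac1{Q^2}.\tag{4}$$
If $m=1$ and the order is random, there is also a secretary algorithm satisfying (4) for all deterministic $D$.

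*Proof.* Assume $\beta\le1$, since otherwise (4) is trivial. Call $\theta=(D,g)$ an *instance*.

**Step 1: reduction to a prior.** There are finitely many deterministic algorithms. Suppose that for each finitely supported prior on instances, some algorithm satisfies (4) in expectation over the prior. By the minimax theorem, for each finite set of instances some randomized algorithm satisfies (4) on all of them. The randomized algorithms form a compact simplex, so one of them satisfies (4) on all instances.

Fix, then, a finitely supported prior known to the algorithm, and draw $\theta$ from it.

Fix a rule for choosing an optimal feasible set. For $b\in\Gamma\setminus\{0\}$, let
$$x_{ib}(\theta)=\Pr_{X\sim D}[X_i=b\text{ and }i\text{ is in the optimal set}].$$
Then $(\sum_bx_{ib})_i\in P(\mathcal F)$ and $\sum_{i,b}b\,x_{ib}=\mathrm{opt}(D)$.

Let $\Phi_i$ be the list consisting of the $Q$ functions $b\,x_{ib}(\theta)$ and the function $g_i(\theta)$. All take values in $[0,Q]$. Put
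$$V=\sum_i\sum_{f\in\Phi_i}\mathbb Ef=\mathbb E\Big[\mathrm{opt}(D)+\sum_ig_i\Big].$$

**Step 2: observation rounds.** Let $J_1,\dots,J_T$ be independent random sets, each containing each element independently with probability $1/N$. Let $A_t$ be the set of elements lying in fewer than $m$ of $J_1,\dots,J_t$. Round $s$ reveals $J_s$ and the coordinates in $J_s\cap A_{s-1}$ of a new draw from $D$. Let $\mathcal G_t$ be the information revealed in the first $t$ rounds, and write $f_t=\mathbb E[f(\theta)\mid\mathcal G_t]$.

The algorithm chooses $t$ uniformly from $\{0,\dots,T-1\}$ and carries out $t$ rounds. No element is observed more than $m$ times, so $m$ samples suffice. Afterwards it considers only the elements of $A_t$. This set is independent of $\theta$, and $\Pr[i\in A_t]\ge\rho$.

In the secretary case, $m=1$ and $D$ is deterministic, and the rounds are carried out as follows. Draw $n$ independent membership patterns for $(J_1,\dots,J_t)$. Assign the nonempty patterns to the first arrivals, and observe and reject those elements. This produces $\mathcal G_t$ with the correct law, and $A_t$ then arrives in uniformly random order. The rest of the proof covers both cases.

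Put $\bar x_{ib}=\mathbb E[x_{ib}\mid\mathcal G_t]$ and $\bar x_i=\sum_b\bar x_{ib}$. By convexity, $\bar x\in P(\mathcal F)$. The algorithm runs the OCRS for $\bar x$, restricted to $A_t$, on a simulated input.

**Step 3: the simulation.** A *world* is an instance together with a new value vector drawn from its distribution. World $1$ is the true instance with the real input. The algorithm draws worlds $2,\dots,N$ independently from the posterior given $\mathcal G_t$. Thus the worlds $(\theta^j,Y^j)$ are i.i.d. given $\mathcal G_t$.

When $i\in A_t$ arrives, the OCRS decides whether to offer it. The algorithm then draws a uniform *owner* $o_i\in[N]$ and reads $Y_i^{o_i}$.

Let $\mathcal H_i$ be the history just before $o_i$ is drawn. It consists of $t$, $\mathcal G_t$, the order up to and including $i$, the earlier owners, read values and activity declarations, and the random seed of the OCRS. It contains nothing else about the worlds. For a function $f$ of instances, put
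$$\hat f=\frac1N\sum_j\mathbb E[f(\theta^j)\mid\mathcal H_i].$$

Let $\pi_{ib}$ be the probability of reading $b$ given $\mathcal H_i$. Given $\theta^j$, the coordinate $Y_i^j$ is independent of $\mathcal H_i$, and it equals $b$ with probability at least $x_{ib}(\theta^j)$. Hence $\pi_{ib}\ge\hat x_{ib}$.

On reading $b>0$, the algorithm declares $i$ *genuinely active* with probability $\min\{\bar x_{ib},\hat x_{ib}\}/\pi_{ib}$. Given $\mathcal H_i$, this happens with total probability at most $\bar x_i$. If it does not happen, the algorithm declares $i$ *artificially active* with the probability that makes the total conditional activation probability exactly $\bar x_i$.

Given $\mathcal G_t$, the OCRS therefore sees independent activations with the correct probabilities. Its offer indicator $O_i$ is determined by $\mathcal H_i$ and satisfies $\mathbb E[O_i\mid\mathcal G_t]\ge c$.

The algorithm accepts $i$ if it is offered, genuinely active and owned by world $1$. The accepted set is contained in the set selected by the OCRS. So it is feasible, and every offered element is addable.

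**Step 4: symmetry.** Define
$$\Pi_j=\sum_{i\in A_t}O_i\,\mathbf 1\{o_i=j\}\Big(Y_i^j\,\mathbf 1\{i\text{ genuinely active}\}+g_i(\theta^j)\Big).$$
The left side of (4), averaged over the prior, is at least $\mathbb E\,\Pi_1$. The simulation treats the worlds symmetrically, so all the $\Pi_j$ have the same mean. Conditioning each term on $\mathcal H_i$ gives
$$
\begin{aligned}
N\,\mathbb E\,\Pi_1&=\mathbb E\sum_{i\in A_t}O_i\Big(\sum_bb\min\{\bar x_{ib},\hat x_{ib}\}+\hat g_i\Big)\\
&\ge\mathbb E\sum_{i\in A_t}O_i\sum_{f\in\Phi_i}f_t-\mathrm{Loss}\ \ge\ c\rho V-\mathrm{Loss},
\end{aligned}\tag{5}
$$
where $\mathrm{Loss}=\mathbb E\sum_{i\in A_t}\sum_{f\in\Phi_i}(f_t-\hat f)_+$.

**Step 5: the loss.** Fix $t$, $i$ and $f\in\Phi_i$. Put $Z_j=\mathbb E[f(\theta^j)\mid\mathcal H_i]$ if $i\in A_t$, and $Z_j=f_t$ otherwise.

Condition on $\mathcal G_t$, the whole order and all owners. The order and owners are independent of the worlds given $\mathcal G_t$. So $Z_j$ is the posterior mean of $f(\theta^j)$ given the values read from world $j$ before $i$. In particular, the $Z_j$ are conditionally independent with mean $f_t$, and Lemma 8 applies to them.

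World $j$ owns each element of $A_t$ independently with probability $1/N$. Revealing its values on *all* the elements it owns is therefore the same experiment as round $t+1$. The variable $Z_j$ uses only part of this information, so Jensen's inequality gives the unconditional bound $\mathbb E\psi(Z_j)\le\mathbb E\psi(f_{t+1})$.

The quantity $\kappa$ in Lemma 8 thus has expectation at most $\mathbb E\psi(f_{t+1})-\mathbb E\psi(f_t)$. Averaged over $t$, this telescopes to
$$\frac{\mathbb E\psi(f_T)-\psi(\mathbb Ef)}T\le\frac{\mathbb Ef\cdot\log(Q/\mathbb Ef)}T\le\frac{5\log Q\cdot\mathbb Ef+Q^{-4}}T.$$
The first inequality uses $f_T\le Q$, and the second uses $z\log(Q^{-4}/z)\le Q^{-4}$.

There are $n(Q+1)\le2Q^2$ functions in total. Apply Lemma 8, and then Cauchy–Schwarz over the conditioning, $t$ and the functions:
$$\mathrm{Loss}\le5\sqrt{\frac{V\,(5V\log Q+2Q^{-2})}{T\log(eN)}}\le\beta\,(V+Q^{-2}).$$
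Substituting into (5) proves (4) in expectation over the prior, as required. ∎

### 4.3 Proof of part (a)

Assume $\varepsilon<c$, and write $\mathrm{opt}=\mathrm{opt}(D)$. Use Proposition 9 with
$$Q=\lceil n/\varepsilon^2\rceil,\qquad N=1,\qquad m=T=\lceil144\,\varepsilon^{-2}\log Q\rceil.$$
Then $\rho=1$ and $\beta\le\varepsilon$. Call the resulting algorithm the *core*.

Take $\lceil1/\varepsilon\rceil$ further samples, and let $M$ be the largest value in them. Put $\delta=\Pr[\max_iX_i>M\mid M]$. Exchangeability gives $\mathbb E\delta\le\varepsilon$. Since singletons are feasible, $\mathbb EM\le2\,\mathrm{opt}/\varepsilon$.

Round every value, real or sampled, by setting $X_i'=\lfloor QX_i/M\rfloor/Q$ if $0<X_i\le M$ and $X_i'=0$ otherwise. Run the core on the rounded values until a real value exceeds $M$. Accept that element if it is addable, and stop.

Condition on $M$. Let $\mathrm{opt}'$ be the prophet's expected value on the rounded distribution, and put
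$$h_i=\mathbb E[X_i\mathbf 1\{X_i>M\}],\qquad H=\sum_ih_i,\qquad W=M\,\mathrm{opt}'+H.$$
Then $W\ge\mathrm{opt}-nM/Q$. For the uninterrupted core, let $\mathrm{val}$ be its expected rounded value and $\alpha_i$ the probability that $i$ is addable. We claim that
$$M\,\mathrm{val}+\sum_ih_i\alpha_i\ge(c-\varepsilon-3n/Q)\,W-M/Q^2.\tag{6}$$

- If $H\le QM$, apply (4) with $g_i=h_i/M$. The case $H=M=0$ is trivial.
- If $H>QM$, apply (4) with $g_i=Qh_i/H$. Since $\mathrm{val}\le n$, this gives $\sum_ih_i\alpha_i\ge(c-\varepsilon-(n+1)/Q)H$. Now (6) follows from $0\le W-H\le nM\le nW/Q$.

Next we account for stopping. The values after the first exceedance have their original distributions, so stopping costs the core at most $\delta\,\mathrm{opt}$. The event that $i$ is addable and no earlier value exceeds $M$ has probability at least $\alpha_i-\delta$ and is independent of $X_i$. So the exceedances earn at least $\sum_ih_i\alpha_i-\delta H$.

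By (6), the conditional expected value of the algorithm is at least $(c-\varepsilon-3n/Q-\delta)W-\delta\,\mathrm{opt}-M/Q^2$. It is therefore at least
$$(c-\varepsilon-3n/Q-2\delta)\,\mathrm{opt}-(n+1)M/Q.$$
(If the coefficient of $W$ is negative, this last expression is nonpositive and the bound is trivial.)

Averaging over $M$ gives at least $(c-10\varepsilon)\,\mathrm{opt}$. Replacing $\varepsilon$ by $\varepsilon/10$ proves (a). ∎

### 4.4 Proof of parts (b) and (c)

For (c), put $m=1$. Let $N$ be the least positive integer with
$$N\log(eN)\ge\frac{4608\log n}{c^2m}.$$
Then $N=O(c^{-2}\Psi((\log n)/m))$. Use Proposition 9 with $Q=n$, $T=\lceil mN/2\rceil$ and $g=0$. Markov's inequality gives $\rho\ge1/2$, and the choice of $N$ gives $\beta\le c/4$. So the coefficient in (4) is at least $\alpha=c/(4N)$.

Let $B$ contain each element independently with probability $1/2$.

- For (b), let $M$ be the largest value outside $B$ in the first sample.
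- For (c), realize the complement of $B$ as the first $\mathrm{Bin}(n,1/2)$ arrivals. Reject them, and let $M$ be their largest value.

An empty maximum is $0$. Run the algorithm of Proposition 9 on the restriction to $B$, with values $X_i'=\lfloor n\min\{X_i,M\}/M\rfloor/n$, or $X_i'=0$ if $M=0$. Samples are rounded in the same way.

Put $\mu=\mathbb E\max_iX_i$. Consider the vector made of the values defining $M$ outside $B$ and the real values inside $B$. It has law $D$ and is independent of $B$, so $\mathbb EM\le\mu$. Its $j$-th largest coordinate can exceed $M$ only if its $j$ largest coordinates all lie in $B$. Hence
$$\mathbb E\sum_{i\in B}(X_i-M)_+\le\sum_{j\ge1}2^{-j}\mu=\mu.$$

Restricting to $B$ preserves at least half of $\mathrm{opt}$ in expectation, and rounding costs at most $M$. Thus $\mathbb E[M\cdot\mathrm{OPT}(X')]\ge\mathrm{opt}/2-2\mu$. By (4), this algorithm earns at least $\alpha\,\mathrm{opt}/2-3\mu$.

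There is also a single-choice algorithm that earns at least $\mu/3$. Indeed, one sample gives $\mu/2$ in any order [RWW20], and the classical secretary rule gives $\mu/e$ [Dyn63].

Run the first algorithm with probability $1/10$ and the single-choice algorithm otherwise. The expected value is at least $\alpha\,\mathrm{opt}/20$. The ratio is therefore at most $80N/c$, which proves (b) and (c). ∎

## 5. Proof of Corollary 3 and open questions

The upper bounds are Theorem 2(b) and (c).

For the lower bounds, let $A$ be the constant in the size bound of Theorem 1, and take the largest $L$ with $A(m+1)L\log L\le\log n$. If $(\log n)/(m+1)$ exceeds a constant depending on $c$, then the scheme of Theorem 1 is $c$-selectable and $L=\Omega(\Psi((\log n)/(m+1)))$. Otherwise the claimed lower bound is a constant and holds trivially. For $m\ge1$, replacing $m+1$ by $m$ changes $\Psi$ by at most a constant factor. The case $m=0$ gives the secretary bound. ∎

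Two questions remain open. First, Theorem 2 assumes an OCRS, equivalently an ex-ante prophet inequality. We do not know whether polylogarithmically many samples suffice when only an ordinary prophet inequality is assumed. Second, the algorithms come from minimax, and we do not know whether an efficient OCRS yields an efficient sample-based algorithm.
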